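\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Deletion and truncation]{Permutation bases of Chow rings by deletion and truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Answering a question of Stembridge, Liao showed that the cohomology of the permutohedral variety has a monomial basis which $\Sn$ permutes in the same way as it permutes Stembridge codes, and proved an analog for the stellohedral variety. Both results rest on the Gr\"obner basis theorem of Feichtner and Yuzvinsky. We give a short direct proof over the integers. One application of inclusion--exclusion in a Stanley--Reisner ring gives an exact sequence, and the basis follows by induction. The argument applies to the Chow ring and the augmented Chow ring of every loopless matroid.
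\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_n$ be the normal fan of the permutohedron, the convex hull of the $\Sn$-orbit of $(1,2,\ldots,n)$. The group $\Sn$ acts on the associated toric variety $X_{\Sigma_n}$, and it follows from work of Procesi \cite{Procesi} and Stanley \cite{Stanley} that its character on each cohomology group is a permutation character. Stembridge \cite{Stembridge92} realized these characters on certain marked words, called \emph{codes}, and asked for a basis of $H^*(X_{\Sigma_n})$ that $\Sn$ permutes \cite{Stembridge92,Stembridge94}.

Liao \cite{Liao,LiaoFull} answered the question by viewing $H^*(X_{\Sigma_n})$ as the Chow ring of the Boolean matroid and matching its Feichtner--Yuzvinsky monomials with codes. Other answers, using equivariant cohomology and iterated blow-ups respectively, are due to Cho, Hong and Lee \cite{CHL} and to Lin \cite{Lin}. Liao's bijection is elementary. The difficulty is to show that the monomials form a basis, and for this Liao quotes Feichtner and Yuzvinsky \cite{FY}, who enlarge the set of defining relations and check, syzygy by syzygy, that the result is a Gr\"obner basis. Larson \cite{Larson} has since given elementary proofs for the corresponding basis in the simplicial generators of \cite{BES}. The main one uses straightening for spanning, and a degree map and a triangular pairing for independence. The others use a decomposition indexed by flats and an algebra with straightening law.

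In this note we prove Liao's theorem (Theorem \ref{thm:main}) from a single lemma, working in the original generators throughout. The lemma says that deleting a maximal flat $G$ gives a surjection of Chow rings whose kernel is $x_G$ times the Chow ring of a truncation. The Feichtner--Yuzvinsky monomials obey the same recursion, so spanning and independence follow together. We need no monomial order, straightening, degree map or dimension count. The recursion itself is known from work of Mastroeni and McCullough \cite{MM} and of Larson \cite{Larson}; see Remark \ref{rem:credit}. What we contribute is its short derivation from the defining relations. Apart from basic matroid theory, we quote only the standard descriptions of the fans and of the cohomology ring of a smooth complete toric variety.

The stellohedron has a story of its own. Shareshian and Wachs \cite{SW} showed that the cohomology of its toric variety is also a permutation representation. Liao matched a basis of it with \emph{extended codes}, after finding a basis for the augmented Chow ring \cite{BHMPW} of any loopless matroid. That basis comes from applying \cite{FY} to a building set in an auxiliary lattice, a construction found independently by Eur (see \cite[Section 5]{MM}). Our lemma carries over to augmented Chow rings, so we obtain both results without the auxiliary lattice (Proposition \ref{prop:augbasis} and Theorem \ref{thm:augmain}).

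\section{Eulerian story: the permutohedral variety}

\subsection{$H^*(X_{\Sigma_n})$ as a Chow ring}

Cohomology is taken with integer coefficients. We use the theorem of Danilov and Jurkiewicz.

\begin{thm}[{\cite{Danilov}, \cite[Theorem 12.4.4]{CLS}}]\label{thm:DJ}
Let $\Sigma$ be a complete unimodular fan for a lattice $N$, and let $V$ be the set of primitive generators of its rays. Then $H^*(X_\Sigma)$ is the quotient of $\Z[x_v:v\in V]$ by the products $\prod_{v\in S}x_v$, for $S\subseteq V$ not the set of ray generators of a cone of $\Sigma$, and by the linear forms $\sum_{v}\ell(v)x_v$, for $\ell\in\operatorname{Hom}(N,\Z)$. Here $x_v\in H^2(X_\Sigma)$ is the class of the torus-invariant divisor indexed by $v$.
\end{thm}

A lattice automorphism preserving $\Sigma$ permutes these divisors as it permutes the rays, so the presentation is equivariant.

For any family $P$ of subsets of $[n]$, put
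\begin{gather*}
R(P)\coloneqq\Z[x_F:F\in P]\big/\langle x_Fx_{F'}:F,F'\text{ incomparable}\rangle,\\
\theta_i\coloneqq\sum_{F\in P:\ i\in F}x_F,\qquad
A(P)\coloneqq R(P)/\langle\theta_1,\ldots,\theta_n\rangle .
\end{gather*}
The Stanley--Reisner ring $R(P)$ has a $\Z$-basis of \emph{chain monomials}, those whose variables are indexed by a chain. Directly from the definition,
\begin{equation}\label{eq:quot}
A(Q)=A(P)/\langle x_F:F\in P-Q\rangle\qquad\text{for }Q\subseteq P.
\end{equation}

Let $M$ be a loopless matroid on a subset of $[n]$, with lattice of flats $\cL(M)$; see \cite{Oxley} for matroid terminology. Its \emph{Chow ring} \cite{FY} is $A(M)\coloneqq A(\cL(M)-\{\emptyset\})$. In the Boolean matroid $B_n$, every $F\subseteq[n]$ is a flat, of rank $|F|$.

Write $e_F=\sum_{i\in F}e_i$. The complete unimodular fan $\Sigma_n$ in $\R^n/\R e_{[n]}$ has ray generators $e_F$ for $\emptyset\ne F\subsetneq[n]$, and its cones correspond to chains. The linear relations of Theorem \ref{thm:DJ} say that $\sum_{F\neq[n]:\,i\in F}x_F$ does not depend on $i$. Calling this class $-x_{[n]}$, we get
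\begin{equation}\label{eq:coh}
H^{2j}(X_{\Sigma_n})\cong_{\Sn}A^j(B_n),\qquad\text{where }\sigma\cdot x_F=x_{\sigma(F)}.
\end{equation}

\subsection{Deletion and truncation}\label{sec:lemma}

Let $G$ be a flat of $M$ of rank at least $2$. Write $\cH$ for the set of flats covered by $G$, and put
\[
T_G\coloneqq\{F\in\cL(M):\emptyset\ne F\subseteq G,\ F\notin\cH\}.
\]
These are the nonempty flats of a loopless matroid, the truncation of $M|G$. In it the rank of $G$ drops by one, and the other members of $T_G$ keep their ranks.

\begin{lem}\label{lem:key}
Let $P$ be a downward closed subset of $\cL(M)-\{\emptyset\}$, and let $G$ be a maximal element of $P$ with $\rk G\ge2$. Then there is an exact sequence
\[
0\longrightarrow A(T_G)\xrightarrow{\ \cdot\,x_G\ }A(P)\longrightarrow A(P-\{G\})\longrightarrow0 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:quot}, we must show that the annihilator of $x_G$ in $A(P)$ is generated by the $x_F$ with $F\not\subseteq G$ and the $x_H$ with $H\in\cH$. The former annihilate $x_G$ because $G$ is maximal. So do the latter: for $i\in G-H$, the only member of $P$ that contains $i$ and is comparable with $H$ is $G$, whence
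\begin{equation}\label{eq:cover}
\theta_i\,x_H=x_G\,x_H\quad\text{in }R(P)\qquad(H\in\cH,\ i\in G-H).
\end{equation}

For the converse we may set $x_F=0$ for all $F\not\subseteq G$. By \eqref{eq:quot}, this reduces us to the case that $G$ is the largest element of $P$. Suppose then that
\begin{equation}\label{eq:rel}
x_G\,g=\sum_{i\in G}\theta_i\,g_i\qquad\text{in }R(P).
\end{equation}
We will adjust the $g_i$ so that $x_G$ can be cancelled. For $H\in\cH$, define a ring endomorphism of $R(P)$ by
\[
\rho_H(x_F)\coloneqq\sum_{F'\in P:\ F'\cap H=F}x_{F'}.
\]
It is well defined because comparable sets have comparable intersections with $H$. From the formula we read off:
\begin{enumerate}
\item[(a)] the $\rho_H$ commute, since $\rho_H\rho_{H'}(x_F)$ is the sum of the $x_{F'}$ with $F'\cap H\cap H'=F$;
\item[(b)] $\rho_H(x_G)=0$, and $\rho_H(\theta_i)$ is $\theta_i$ if $i\in H$ and $0$ otherwise;
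\item[(c)] $\rho_H$ is the identity modulo the ideal $N_H\coloneqq\langle x_F:F\not\subseteq H\rangle$.
\end{enumerate}
Apply the operator $\prod_{H\in\cH}(1-\rho_H)$ to \eqref{eq:rel}. By (b) the result is
\[
x_G\,g=\sum_{i\in G}\theta_i\,g_i',\qquad\text{where }g_i'=\Bigl(\prod_{H\in\cH:\ i\in H}(1-\rho_H)\Bigr)(g_i).
\]
By (a) and (c), $g_i'$ lies in the monomial ideal $N_H$ for every $H\in\cH$ containing $i$.

Take a chain monomial occurring in $g_i'$, and let $F$ be its largest flat ($F=\emptyset$ for the monomial $1$). We have just seen that no $H\in\cH$ contains $F\cup\{i\}$, so $F\cup\{i\}$ spans $G$. Hence either $F=G$, or $F\in\cH$ and $i\notin F$. In particular $F\neq\emptyset$, as $\rk G\ge2$. We can therefore write
\begin{equation}\label{eq:shape}
g_i'=x_G\,u_i+\sum_{H\in\cH:\ i\notin H}x_H\,v_{i,H}.
\end{equation}
Now \eqref{eq:cover} gives
\[
x_G\,g=x_G\Bigl(\sum_i\theta_i\,u_i+\sum_{i,H}x_H\,v_{i,H}\Bigr).
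\]
Since $G$ is the largest element of $P$, multiplication by $x_G$ takes distinct chain monomials to distinct chain monomials, so it is injective on $R(P)$. Cancelling $x_G$ shows that $g\in\langle x_H:H\in\cH\rangle$ in $A(P)$.
\end{proof}

\begin{rem}\label{rem:credit}
Annihilators of this kind, and their relation to truncation, appear in the Koszul filtrations of Mastroeni and McCullough \cite[Sections 4 and 5]{MM}, who start from the Gr\"obner basis of \cite{FY}. Larson \cite[Section 3]{Larson} decomposes the ordinary and augmented Chow rings into pieces indexed by flats, describes the pieces by truncations, and notes that this gives another route to the simplicial monomial basis. That is the closest relative of our argument. Indeed $\rho_H$ fixes the simplicial generator $-\sum_{F'\supseteq F}x_{F'}$ if $F\subseteq H$ and kills it otherwise, so $\prod_H(1-\rho_H)$ lifts the projection onto Larson's top piece. The formula for $\rho_H$ is that of the pullback along a deletion \cite{BHMPW}. The proof above is short because it applies these maps in $R(P)$, where chain monomials are independent and $x_G$ cancels.
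\end{rem}

\subsection{The FY-basis and Stembridge codes}

For a downward closed subset $P$ of $\cL(M)-\{\emptyset\}$, let $FY(P)$ be the set of monomials $x_{F_1}^{a_1}\cdots x_{F_k}^{a_k}$, with $k\ge0$ and $F_1\subsetneq\cdots\subsetneq F_k$ in $P$, such that
\[
1\le a_j<\rk F_j-\rk F_{j-1}\qquad(1\le j\le k,\ F_0=\emptyset).
\]
Write $FY(M)$ when $P=\cL(M)-\{\emptyset\}$.

\begin{prop}[Feichtner--Yuzvinsky]\label{prop:basis}
$FY(P)$ is a $\Z$-basis of $A(P)$. In particular, $FY(M)$ is a $\Z$-basis of $A(M)$.
\end{prop}

\begin{proof}
We induct on $|P|$, for all loopless matroids at once. If every member of $P$ has rank $1$, then every variable is one of the $\theta_i$, so $A(P)=\Z$ and $FY(P)=\{1\}$.

Otherwise choose a maximal $G\in P$ with $\rk G\ge2$. Let $w$ range over the monomials of $FY(P)$ whose flats are properly contained in $G$, and let $r$ be the rank of the largest flat of $w$, with $r=0$ for $w=1$. The members of $FY(P)$ that involve $x_G$ are the $wx_G^a$ with $1\le a<\rk G-r$. The members of $FY(T_G)$, formed with the ranks of the truncation, are the $wx_G^b$ with $0\le b<\rk G-1-r$. Thus
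\begin{equation}\label{eq:rec}
FY(P)=FY(P-\{G\})\ \sqcup\ x_G\cdot FY(T_G).
\end{equation}
Both $P-\{G\}$ and $T_G$ are smaller than $P$, so Lemma \ref{lem:key} completes the induction.
\end{proof}

A \emph{Stembridge code} of length $n$ is a pair $(\alpha,f)$. Here $\alpha=\alpha_1\cdots\alpha_n$ is a word in the nonnegative integers, with largest letter $k$ say, and $f$ assigns to each $j\in[k]$ an integer with
\[
1\le f(j)<|\{i:\alpha_i=j\}|.
\]
One displays $f$ by placing a hat on occurrence number $f(j)+1$ of the letter $j$. The \emph{index} of the code is $\sum_jf(j)$. The group $\Sn$ acts on the set $\cC_n$ of these codes: $\sigma$ moves the letter in position $i$ to position $\sigma(i)$ and leaves $f$ unchanged.

\begin{thm}[Liao]\label{thm:main}
$FY(B_n)$ is a $\Z$-basis of $H^*(X_{\Sigma_n})$ permuted by $\Sn$. There is an $\Sn$-equivariant bijection $\phi:FY(B_n)\to\cC_n$ sending monomials of degree $j$ to codes of index $j$.
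\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:coh} and Proposition \ref{prop:basis}, since permutations preserve inclusions and cardinalities. The bijection is the one in \cite{Liao}. Given $x_{F_1}^{a_1}\cdots x_{F_k}^{a_k}$, write the letter $j$ in the positions $F_j-F_{j-1}$, write $0$ outside $F_k$, and put $f(j)=a_j$. The bounds on $a_j$ are exactly the bounds on $f(j)$, and the chain is recovered as $F_j=\{i:1\le\alpha_i\le j\}$. The degree equals the index. Replacing each $F_j$ by $\sigma(F_j)$ moves the letters by $\sigma$.
\end{proof}

\begin{exa}
For $B_3$, first delete $G=123$. Then $T_G=\{1,2,3,123\}$ has basis $\{1,x_{123}\}$, which contributes $x_{123}$ and $x_{123}^2$. Next, each two-element set $G$ has $T_G=\{G\}$ and contributes $x_G$. The singletons that remain contribute $1$. The corresponding codes are as follows.
\[
\begin{array}{c|cccccc}
u&x_{123}&x_{123}^2&x_{12}&x_{13}&x_{23}&1\\
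\hline
\rule{0pt}{2.6ex}\phi(u)&1\hat11&11\hat1&1\hat10&10\hat1&01\hat1&000
\end{array}
\]
\end{exa}

Stanley's formula \cite{Stanley} follows. Let $\ch$ be the Frobenius characteristic and $h_m$ the complete homogeneous symmetric function, and put $Q_n=\sum_j\ch(H^{2j}(X_{\Sigma_n}))t^j$ and $Q_0=1$. The orbit of a code in which the letter $j$ occurs $m_j$ times has characteristic $h_{m_0}\cdots h_{m_k}$, so
\[
\sum_{n\ge0}Q_nz^n=\frac{\sum_{m\ge0}h_mz^m}{1-\sum_{m\ge2}(t+\cdots+t^{m-1})h_mz^m}.
\]

\section{Binomial Eulerian story: the stellohedral variety}

\subsection{$H^*(X_{\widetilde\Sigma_n})$ as an augmented Chow ring}

Let $M$ be a loopless matroid on $[n]$. Its \emph{augmented Chow ring} $\widetilde A(M)$, defined in \cite{BHMPW}, has generators $y_i$ for $i\in[n]$ and $x_F$ for flats $F\ne[n]$, including $F=\emptyset$. The relations are
\[
x_Fx_{F'}=0\ \ (F,F'\text{ incomparable}),\qquad y_ix_F=0\ \ (i\notin F),\qquad y_i=\sum_{F:\ i\notin F}x_F .
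\]

The normal fan $\widetilde\Sigma_n$ of the stellohedron is the complete unimodular fan in $\R^n$ with ray generators $e_i$ for $i\in[n]$ and $-e_{[n]-F}$ for $F\subsetneq[n]$. A set of rays spans a cone exactly when its sets $F$ form a chain and each of them contains all of its indices $i$; see \cite[Section 2]{BHMPW}. Hence Theorem \ref{thm:DJ} gives
\begin{equation}\label{eq:augcoh}
H^{2j}(X_{\widetilde\Sigma_n})\cong_{\Sn}\widetilde A^j(B_n).
\end{equation}

For any family $P$ of subsets of $[n]$, put
\[
\theta_0\coloneqq\sum_{F\in P}x_F,\qquad K_i\coloneqq\langle x_F:i\notin F\rangle,\qquad
\widetilde A(P)\coloneqq R(P)\Big/\Bigl(\langle\theta_0\rangle+\sum_{i=1}^n\theta_iK_i\Bigr).
\]
Then $\widetilde A(M)=\widetilde A(\cL(M))$. To see this, adjoin to $\widetilde A(M)$ a variable $x_{[n]}$ defined by $\theta_0=0$. The linear relations become $y_i=-\theta_i$, and we eliminate the $y_i$. Note also that \eqref{eq:quot} holds with $\widetilde A$ in place of $A$.

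\subsection{A basis for the augmented Chow ring of $M$}

In this subsection $M$ is a matroid on a subset of $[n]$, and we allow loops so that we can truncate down to rank $0$. For a flat $G$ of positive rank, let $\cH$ again be the set of flats covered by $G$. The flats of the truncation of $M|G$ form the set
\[
\widetilde T_G\coloneqq\{F\in\cL(M):F\subseteq G,\ F\notin\cH\}.
\]

\begin{lem}\label{lem:augkey}
Let $P$ be a downward closed subset of $\cL(M)$, and let $G$ be a maximal element of $P$ with $\rk G\ge1$. Then there is an exact sequence
\[
0\longrightarrow\widetilde A(\widetilde T_G)\xrightarrow{\ \cdot\,x_G\ }\widetilde A(P)\longrightarrow\widetilde A(P-\{G\})\longrightarrow0 .
\]
\end{lem}

\begin{proof}
We follow the proof of Lemma \ref{lem:key}. Identity \eqref{eq:cover} still holds and its left side lies in $\theta_iK_i$, so $x_Gx_F=0$ in $\widetilde A(P)$ for all $F\in P-\widetilde T_G$.

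For the converse, we again assume that $G$ is the largest element of $P$, and suppose that
\[
x_G\,g=\theta_0\,g_0+\sum_{i\in G}\theta_i\,g_i\quad\text{in }R(P),\qquad\text{with }g_i\in K_i\text{ for }i\in G.
\]
Define $\rho_H$ by the same formula. Properties (a)--(c) hold as before. In addition $\rho_H(\theta_0)=\theta_0$, and $\rho_H(K_i)\subseteq K_i$ for $i\in H$, because then $i\notin F'\cap H$ implies $i\notin F'$. Applying $\prod_H(1-\rho_H)$ therefore replaces $g_0$ by an element $g_0'$ lying in every $N_H$. For $i\in G$, it replaces $g_i$ by an element $g_i'\in K_i$ lying in every $N_H$ with $i\in H$.

As $\cH$ is nonempty, every chain monomial of $g_0'$ is nonconstant with largest flat $G$, so $g_0'=x_Gu_0$. For $i\in G$, every chain monomial of $g_i'$ has a factor $x_F$ with $i\notin F$. In particular it is nonconstant, and we obtain \eqref{eq:shape} as before. That factor is not $x_G$, so we may take $u_i\in K_i$. Using \eqref{eq:cover} and cancelling $x_G$, we find
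\[
g=\theta_0\,u_0+\sum_{i\in G}\theta_i\,u_i+\sum_{i,H}x_H\,v_{i,H}.
\]
Thus $g\in\langle x_H:H\in\cH\rangle$ in $\widetilde A(P)$.
\end{proof}

For a nonempty downward closed subset $P$ of $\cL(M)$, let $\widetilde{FY}(P)$ be the set of monomials $x_{F_1}^{a_1}\cdots x_{F_k}^{a_k}$, with $k\ge0$ and $F_1\subsetneq\cdots\subsetneq F_k$ in $P$, such that
\[
1\le a_1\le\rk F_1,\qquad 1\le a_j<\rk F_j-\rk F_{j-1}\quad(2\le j\le k).
\]
Write $\widetilde{FY}(M)$ when $P=\cL(M)$.

\begin{prop}[Liao, Eur]\label{prop:augbasis}
$\widetilde{FY}(P)$ is a $\Z$-basis of $\widetilde A(P)$. In particular, $\widetilde{FY}(M)$ is a $\Z$-basis of $\widetilde A(M)$ for every loopless matroid $M$.
\end{prop}

\begin{proof}
Induct on $|P|$. If $P$ consists of the flat of rank $0$, then its one variable is $\theta_0$, so $\widetilde A(P)=\Z$ and $\widetilde{FY}(P)=\{1\}$. Otherwise choose a maximal $G\in P$. The argument for \eqref{eq:rec}, now with $r=-1$ for $w=1$, gives
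\[
\widetilde{FY}(P)=\widetilde{FY}(P-\{G\})\ \sqcup\ x_G\cdot\widetilde{FY}(\widetilde T_G),
\]
and Lemma \ref{lem:augkey} completes the induction.
\end{proof}

\subsection{Boolean matroids and extended codes}

An \emph{extended code} \cite{Liao} of length $n$ consists of a Stembridge code written in the positions of a set $S\subseteq[n]$, with the letter $\infty$ in all other positions. Its index is that of the Stembridge code if $S\neq\emptyset$, and is $-1$ if $S=\emptyset$. The group $\Sn$ acts on the set $\widetilde\cC_n$ of extended codes by moving letters, as before.

\begin{thm}[Liao]\label{thm:augmain}
$\widetilde{FY}(B_n)$ is a $\Z$-basis of $H^*(X_{\widetilde\Sigma_n})$ permuted by $\Sn$. There is an $\Sn$-equivariant bijection $\widetilde\phi:\widetilde{FY}(B_n)\to\widetilde\cC_n$ sending monomials of degree $j$ to extended codes of index $j-1$.
\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:augcoh} and Proposition \ref{prop:augbasis}. The bijection is again the one in \cite{Liao}. Send $1$ to $\infty\cdots\infty$. Given $x_{F_1}^{a_1}\cdots x_{F_k}^{a_k}$ with $k\ge1$, put $F_0=\emptyset$, write $\infty$ outside $F_k$, and fill in $F_k$ as follows.
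\begin{itemize}
\item If $a_1=1$, write $j-1$ in the positions $F_j-F_{j-1}$, and let $f=(a_2,\ldots,a_k)$.
\item If $a_1\ge2$, write $j$ in the positions $F_j-F_{j-1}$, and let $f=(a_1-1,a_2,\ldots,a_k)$.
\end{itemize}
In each case the word determines the chain, and the bounds on the exponents become the bounds on $f$. So the first case produces each extended code containing a $0$ exactly once. The second produces each extended code containing a positive finite letter but no $0$ exactly once. The index is one less than the degree, and the construction commutes with permuting positions.
\end{proof}

\begin{exa}
For $n=2$, the monomials $1,\ x_1,\ x_2,\ x_{12},\ x_{12}^2$ correspond to $\infty\infty,\ 0\infty,\ \infty0,\ 00,\ 1\hat1$.
\end{exa}

Sorting extended codes by $|S|$ recovers the formula of Shareshian and Wachs \cite{SW}:
\[
\sum_j\ch\bigl(H^{2j}(X_{\widetilde\Sigma_n})\bigr)t^j=h_n+t\sum_{k=1}^nh_{n-k}Q_k .
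\]

\section{Further work}

Feichtner and Yuzvinsky prove their basis theorem for an arbitrary building set in an atomic lattice. That generality is not needed for the theorems above, and we have not reproved it. It would be interesting to know whether Lemma \ref{lem:key} has an equally short analog in that setting, where incomparable elements can be nested.

\end{document}
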